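\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Conj}[Th]{Conjecture}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Not}[Th]{Notation}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Def}[Th]{Definition}
\numberwithin{equation}{section}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
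\newcommand{\bV}{\mathbb{V}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hb}{\mathfrak{h}^{\circ}}
\newcommand{\ft}{\mathfrak{t}}

\title[Zero-cycles on Lagrangian fibered hyper-K\"ahlers]{Zero-cycles and the birational motive of Lagrangian fibered hyper-K\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Vial's conjecture on the birational motive for projective hyper-K\"ahler $2n$-folds of arbitrary deformation type with a Lagrangian fibration over $\bP^n$, provided that $b_2\geq 7$ or the fibration is not isotrivial. The main step writes the class of every point, up to a fixed scalar, as the $n$th power of a cycle of codimension two.
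\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Zero-cycles and birational motives}
The generalized Bloch conjecture predicts that the zero-cycles on a smooth complex projective variety are governed by its holomorphic forms. On a projective irreducible holomorphic symplectic manifold (IHSM) $X$ of dimension $2n$, the algebra of holomorphic forms is $\bC[\sigma]/(\sigma^{n+1})$, where $\sigma$ is the symplectic form. One therefore expects $\CH_0(X)$ to consist of the first $n$ symmetric powers of a single piece coming from a surface.

Birational motives \cite{KS} make this precise. A \textit{birational correspondence} from $V$ to $W$ is an element of $\CH_0(W_{\bC(V)})$, and the category of birational motives is obtained by adding the images of idempotents. The diagonal makes the birational motive $\hb(V)$ a coalgebra. For a birational motive $\ft$, let
\[
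\Sym^{\leq n}\ft:=\bigoplus_{k=0}^n\Sym^k\ft\ \subset\ \bigoplus_{k=0}^n\ft^{\otimes k},
\]
with the deconcatenation coproduct.

\begin{Conj}[Vial \cite{Vial}]\label{conj}
Let $X$ be a projective IHSM of dimension $2n$. There is a decomposition $\hb(X)=\bigoplus_{k=0}^n\hb_{2k}(X)$, in which $\hb_{2k}(X)$ carries the holomorphic $2k$-forms, such that the diagonals of $X$ and the projection to $\ft:=\hb_2(X)$ induce an isomorphism of graded coalgebras
\[
\hb(X)\xrightarrow{\ \sim\ }\Sym^{\leq n}\ft .
\]
\end{Conj}

\begin{Rem}
The conjecture gives $\CH_0(X)=\bigoplus_k\CH_0(\Sym^k\ft)$. It also says that the class of a point is determined by its component in $\CH_0(\ft)$. Voisin's conjecture on surface decompositions \cite{Voisin} is a geometric counterpart.
\end{Rem}

Vial proves Conjecture \ref{conj} for Hilbert schemes and other moduli spaces of stable objects on $K3$ surfaces, for generalized Kummer varieties, and for Fano varieties of lines on cubic fourfolds. For moduli spaces on $K3$ surfaces, Marian and Zhao \cite{MZ} show that the class of a point is determined by the second Chern class of the corresponding object; see also \cite{BFMS}. The idea that the powers of one codimension-two cycle on $X\times X$ should control the Chow ring is due to Shen and Vial \cite{SV}. All of these results start from an explicit construction of $X$.

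\subsection{Lagrangian fibrations}

\begin{Def}
A \textit{Lagrangian fibration} of an IHSM $X$ of dimension $2n$ is a surjective morphism with connected fibers to a normal $n$-dimensional variety, whose smooth fibers are Lagrangian. It is \textit{isotrivial} if its smooth fibers are all isomorphic.
\end{Def}

The base is $\bP^n$ if it is smooth \cite{Hwang} or if $n=2$ \cite{HX}. By the recent solution of the SYZ conjecture \cite{EM, OAI}, every nonzero nef isotropic divisor class defines a Lagrangian fibration.

Much is now known about the cohomological side of the subject in the known deformation types. Foster \cite{Foster} proves the Lefschetz standard conjecture (LSC) for Kummer-type varieties of dimension divisible by four. His criterion, with the kernels of \cite{DWZ}, covers the other dimensions, and the Hodge conjecture for Kummer-type varieties is treated in \cite{FF, WW}. Hartlieb and Shah \cite{HS} prove the LSC in the $OG10$ type. The LSC for certain Lagrangian fibrations is proved in \cite{ACLS}. Our results hold modulo rational equivalence and make no reference to the deformation type.

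\subsection{The main results}

\begin{Th}[Theorem \ref{main}]\label{intro main}
Let $X$ be a projective IHSM of dimension $2n$ with a Lagrangian fibration $\pi:X\to\bP^n$. Assume that $b_2(X)\geq 7$ or that $\pi$ is not isotrivial. Then Conjecture \ref{conj} holds for $X$, and $\ft$ is a direct summand of the birational motive of a smooth surface $S\subset X$.
\end{Th}

The proof produces the following formula.

\begin{Th}[Theorem \ref{power}]\label{intro power}
Under the same assumptions, there are a class $L\in\CH^2(X\times X)$ and an integer $d>0$ such that
\[
d\,[x]=(L_x)^n\quad\text{in }\CH_0(X)
\]
for every $x\in X$, where $L_x:=L|_{\{x\}\times X}$. In particular, two points $x,y$ are rationally equivalent if and only if $L_x=L_y$ in $\CH^2(X)$.
\end{Th}

\begin{Cor}[Corollary \ref{known}]
Conjecture \ref{conj} holds for every projective IHSM of $K3^{[n]}$, Kummer, $OG6$ or $OG10$ type that has a nonzero isotropic divisor class. This includes all those of Picard number at least five, and the tenfolds of Laza, Sacc\`a and Voisin \cite{LSV}.
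\end{Cor}

Theorem \ref{intro power} is a decomposition of the diagonal, so it has consequences in cohomology by the method of Bloch and Srinivas. We record some of them in Corollary \ref{cohomology}.

\subsection{Strategy of proof}
A point of an abelian $n$-fold is, up to a scalar, the $n$th power of a divisor class. We globalize this identity over the base in four steps.
\begin{enumerate}
\item[(i)] For a general line $\ell\subset\bP^n$, the variety $\pi^{-1}(\ell)$ has only one holomorphic $2$-form. Inversion of the Radon transform then shows that the dual abelian scheme has sections over lines through a general point $b$ whose values at $b$ move (Proposition \ref{marked}).
\item[(ii)] These sections attach to each point of the fiber $X_b$ a codimension-two cycle on $X$ that lies over a cone with vertex $b$.
\item[(iii)] In $\bP^n$, $n$ general cones with vertex $b$ meet only at $b$. A product of such cycles is therefore supported on $X_b$, and we compute it there (Lemma \ref{cone}). The symplectic form guarantees that the cones can be put in general position.
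\item[(iv)] The resulting formula gives a left inverse to the map in Conjecture \ref{conj}. The K\"unneth decomposition of the small diagonal of $\bP^n$ shows that it is also a right inverse.
\end{enumerate}

\subsection{Outline of the paper}
Section \ref{sec fibers} defines the decomposition of $\hb(X)$. Section \ref{sec lines} constructs the sections over lines, and Section \ref{sec cones} proves the product formula. The main theorems are proved in Section \ref{sec main}. Section \ref{sec remarks} describes what remains open.

\begin{Rem}\label{conventions}
Varieties are complex unless another field is named, and Chow groups and cohomology have rational coefficients. A zero-cycle on a variety can be moved into any dense open subset. A birational correspondence is determined by its action on $\CH_0$ \cite{BS}, hence by its values on general points. The theorems are trivial for $n=1$, and we assume $n\geq 2$.
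\end{Rem}

\section{Zero-cycles on the fibers of a Lagrangian fibration}\label{sec fibers}

\begin{Not}
Let $\pi:X\to\bP^n$ be a Lagrangian fibration of a projective IHSM. Fix an ample line bundle $H$, and put $f:=\pi^*c_1(\cO(1))$ and $d:=\deg(H^nf^n)$. Let $U\subset\bP^n$ be the locus of smooth fibers, $X_U:=\pi^{-1}(U)$, and $i_b:X_b\hookrightarrow X$ the inclusion of a fiber. Put
\[
\bV:=R^1\pi_*\bQ|_U,\qquad \hA:=\Pic^0(X_U/U).
\]
Fix a countable algebraically closed field $k_0\subset\bC$ over which $X$, $\pi$ and $H$ are defined. A complex point of a $k_0$-variety is \textit{generic} if it lies in no proper closed $k_0$-subvariety.
\end{Not}

\subsection{The abelian scheme}
The smooth fibers of $\pi$ are abelian varieties without a chosen origin. We use the following known facts.

\begin{Prop}\label{facts}
Let $b\in U$.
\begin{enumerate}
\item \textup{(\cite{Mat00, Mat05})} The morphism $\pi$ is flat, and $R^i\pi_*\cO_X\cong\Omega^i_{\bP^n}$.
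\item \textup{(\cite{Mat16, Oguiso}, with \cite[4.1.1]{Deligne})} The monodromy invariants of $H^1(X_b)$ vanish, and those of $H^2(X_b)$ are spanned by $H$.
\item \textup{(\cite{DM})} The form $\sigma$ identifies $\Lie(X_b)$ with $T_b^*\bP^n$. The differential of the period map, an element of $T_b^*\bP^n\otimes\Sym^2\Lie(X_b)$, is then a symmetric cubic.
\end{enumerate}
\end{Prop}

For an abelian subvariety $E\subset X_b$, we write $\Lie(E)^\perp\subset T_b\bP^n$ for the annihilator of its Lie algebra.

\begin{Lem}\label{one form}
For a general line $\ell\subset\bP^n$, the variety $X_\ell:=\pi^{-1}(\ell)$ is smooth and $H^{2,0}(X_\ell)$ is spanned by the restriction of $\sigma$.
\end{Lem}

\begin{proof}
Smoothness follows from Bertini's theorem. The sheaves $R^i\pi_*\cO_X$ are locally free, so they commute with base change. Since $\Omega^1_{\bP^n}|_\ell\cong\cO(-2)\oplus\cO(-1)^{n-1}$, we get
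\[
h^2(\cO_{X_\ell})=h^1(\Omega^1_{\bP^n}|_\ell)+h^0(\Omega^2_{\bP^n}|_\ell)=1.
\]
The form $\sigma$ does not vanish on $X_\ell$, because $\dim X_\ell>n$.
\end{proof}

\begin{Lem}\label{multiplicity one}
If $\pi$ is not isotrivial and $b$ is generic, then $X_b$ is isogenous to a product of pairwise non-isogenous simple abelian varieties.
\end{Lem}

\begin{proof}
Otherwise $X_b$ is isogenous to an $H$-orthogonal product $E_0\times E_1\times E_2$, with $E_1$ and $E_2$ isogenous and nonzero. Since $b$ is generic, this decomposition and the isogeny extend over an \'etale neighborhood of $b$. There the differential of the period map lies in $T^*\bP^n\otimes\bigoplus_i\Sym^2\Lie(E_i)$. Being symmetric, it lies in $\bigoplus_i\Sym^3\Lie(E_i)$.

The derivative of the periods of $E_1$ therefore vanishes along $\Lie(E_1)^\perp$. It also vanishes along $\Lie(E_2)^\perp$, since $E_1$ is isogenous to $E_2$. These subspaces span the tangent space, so $E_1$ has constant moduli.

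The sum of the abelian subvarieties with constant moduli is thus nonzero, and it is monodromy invariant. If it were a proper subvariety, it would give a second invariant class in $H^2(X_b)$, contrary to Proposition \ref{facts}(2). Hence $\pi$ is isotrivial.
\end{proof}

\subsection{The decomposition of the birational motive}
For $x\in X_b$ and $b\in U$, let $\iota_x$ be the involution $y\mapsto 2x-y$ of $X_b$. Define
\[
u:X_U\to\hA,\qquad u(x):=\iota_x^*(H|_{X_b})\otimes (H|_{X_b})^{-1}.
\]
On each fiber, $u$ is a translate of $-2\phi_H$, where $\phi_H$ is the polarization. So $u$ is finite \'etale. We always take the origin of $X_b$ in $u^{-1}(0)$. Then $H|_{X_b}$ is symmetric, and two choices of origin differ by a torsion point. The map
\[
\lambda:X_b\to\CH^1(X_b),\qquad \lambda(x):=\tfrac12c_1(u(x)),
\]
is additive, and the translate of $H|_{X_b}$ by $x$ has class $H+\lambda(x)$.

Over the finite \'etale cover $u^{-1}(0)\to U$ there is a normalized Poincar\'e bundle. Averaging gives a class
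\[
\cP\in\CH^1(X_U\times_U\hA)
\]
that restricts to the normalized Poincar\'e class on each $X_b\times\hA_b$. In particular, $\lambda$ is induced by a divisor class on $X_U\times_UX_U$.

The top power of a symmetric divisor class on an abelian variety is a multiple of the origin \cite{Beauville}. Translating, we obtain
\begin{equation}\label{fiber formula}
d\,[x]=(H+\lambda(x))^n\quad\text{in }\CH_0(X_b).
\end{equation}
Put
\begin{equation}\label{components}
[x]_k:=\frac1d\binom nk\lambda(x)^kH^{n-k}.
\end{equation}
Then $[Nx]=\sum_{k=0}^nN^k[x]_k$ for $N\in\bZ$, and $x\mapsto[x]_1$ is additive. The maps $[x]\mapsto[x]_k$ are the projectors of $\CH_0(X_b)$ onto the eigenspaces of multiplication by $2$. We use the same symbols for the images of these classes in $\CH_0(X)$.

\begin{Def}\label{projectors}
Let $\varpi_k$ be the birational correspondence from $X$ to $X$ given by $[x]\mapsto[x]_k$ on $X_U$. The $\varpi_k$ are orthogonal idempotents whose sum is the identity. Let $\hb_{2k}(X)$ be the image of $\varpi_k$, and put $\ft:=\hb_2(X)$.
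\end{Def}

The class $\varpi_0[x]=H^nf^n/d$ does not depend on $x$, so $\hb_0(X)$ is the unit motive. This zero-cycle is studied in \cite{Lin}.

\begin{Lem}\label{degree bound}
Let $E$ be an abelian variety, $V$ a smooth projective variety, and $F:E\to\CH^*(V)$ a map induced by a correspondence. Suppose that, for some $k>\dim E$, we have $F(Ne)=N^kF(e)$ for all $N\in\bZ$ and $e\in E$. Then $F=0$.
\end{Lem}

\begin{proof}
By \eqref{fiber formula} applied to $E$, the map $N\mapsto[Ne]$ is a polynomial of degree at most $\dim E$. So is $N\mapsto F(Ne)$.
\end{proof}

\section{Sections over lines}\label{sec lines}

For $b\in U$, let $P_b\cong\bP^{n-1}$ be the space of lines through $b$, with hyperplane class $h$. The blow-up of $\bP^n$ at $b$ is the universal line over $P_b$.

\begin{Def}\label{def marked}
A \textit{family of marked lines through $b$} consists of:
\begin{enumerate}
\item a smooth projective scheme $\cS$, possibly disconnected, and a morphism $\nu:\cS\to P_b$;
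\item a $U$-morphism $s:\cD_U\to\hA$, where $\cD\to\cS$ is the pullback of the universal line and $\cD_U$ is the preimage of $U$ under $\cD\to\bP^n$.
\end{enumerate}
Restricting $s$ to the point $b$ of each line gives the \textit{evaluation map} $\ev:\cS\to\hA_b$.
\end{Def}

It suffices to give $s$ as a rational map, because a rational section of an abelian scheme over a regular base is defined everywhere \cite[8.4, Corollary 6]{BLR}.

\subsection{The Radon transform}
We use Saito's Hodge modules, with their six operations and decomposition theorem \cite{Saito}.

\begin{Prop}\label{plane}
Let $\Pi\subset\bP^n$ be a general plane and $b\in\Pi$ a general point. There is a family of marked lines through $b$, all contained in $\Pi$, that is parametrized by a connected curve and has non-constant evaluation map.
\end{Prop}

\begin{proof}
The map $\pi_1(U\cap\Pi)\to\pi_1(U)$ is surjective. So $\bV|_{U\cap\Pi}$ is semisimple and has no invariants. Let $\cM$ be its intersection complex on $\Pi$, a pure Hodge module.

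Let $I\subset\Pi\times\Pi^\vee$ be the incidence variety, with projections $p$ and $q$. The Radon transforms are $R:=q_*p^*[1]$ and $R^\vee:=p_*q^*[1]$. Since $I\times_{\Pi^\vee}I$ is the blow-up of $\Pi\times\Pi$ along the diagonal, we have
\begin{equation}\label{inversion}
R^\vee R\cM\cong\cM(-1)\oplus(\text{a constant complex}).
\end{equation}
By the decomposition theorem, $R\cM$ is a direct sum of shifts of simple Hodge modules. By \eqref{inversion}, one of these simple modules, say $\cM'$, has the following property: on a dense open subset of $\Pi$, some cohomology sheaf of $R^\vee\cM'$ has a nonzero morphism of variations of Hodge structure to $\bV(-1)$.

The transform of a constant sheaf is constant, and the transform of a skyscraper is supported on a line. So $\cM'$ is neither. The perverse cohomology of $R\cM$ is constant outside degree zero \cite{Brylinski}, so $\cM'$ occurs in $R\cM$ without shift. There are two cases.

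\smallskip
\textit{Case 1: the support of $\cM'$ is a curve.} Let $\ell$ be a general point of this curve. The line $\ell$ meets $U$, and
\[
0\neq\mathcal H^{-1}(R\cM)_\ell=H^0(\ell,\cM|_\ell).
\]
The only cohomology sheaves of $\cM$ are $\mathcal H^{-2}$, which extends $\bV$, and $\mathcal H^{-1}$, which has finite support. Thus $H^0(\ell,\cM|_\ell)$ is a quotient of $H^2_c(\ell\cap U,\bV)$, and $\bV|_{\ell\cap U}$ has nonzero coinvariants.

By semisimplicity and the theorem of the fixed part \cite[\S4]{Deligne}, there are an abelian variety $G$ and a nonzero homomorphism $G\times(\ell\cap U)\to\hA|_{\ell\cap U}$. The lines $\ell$ sweep out a dense subset of $\Pi$, so one of them passes through $b$. A general curve in $G$ gives the required family, with $\nu$ constant.

\smallskip
\textit{Case 2: the support of $\cM'$ is $\Pi^\vee$.} Then $\cM'$ is the intersection complex of a simple non-constant variation $\bM$. By the decomposition theorem for $\pi^{-1}(\Pi)\to\Pi$, it is a direct summand of the variation $\ell\mapsto H^2(X_\ell)$. By Lemma \ref{one form}, the fixed part of this variation contains $H^{2,0}(X_\ell)$. Hence $\bM$ has type $(1,1)$. It has a definite polarization and an invariant lattice, so its monodromy is finite.

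Choose a smooth connected projective surface $\Sigma$ and a generically finite morphism $g:\Sigma\to\Pi^\vee$ that trivializes $\bM$. Then $\cM'$ is a direct summand of $g_*\bQ_\Sigma[2](-1)$. Put $\cD:=\Sigma\times_{\Pi^\vee}I$. The general fiber of $\cD\to\Pi$ is the smooth connected curve
\[
C_b:=\{t\in\Sigma: b\in g(t)\}.
\]
The defining property of $\cM'$, together with a comparison of weights, gives a nonzero morphism of variations $H^1(C_b)\to H^1(X_b)$. A multiple of it is induced by a nonzero homomorphism $\Pic^0(C_b)\to\hA_b$ of abelian schemes over a dense open subset of $\Pi$.

Compose this homomorphism with the Abel--Jacobi map $t\mapsto(\deg g)\,t-g^*\cO(1)|_{C_b}$. The result is a rational map $\cD\dashrightarrow\hA$ over $\Pi$, which extends to $\cD_U$ and is non-constant on $C_b$ for general $b$. Its restriction to the lines parametrized by $C_b$ is the required family.
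\end{proof}

\subsection{Families of dimension $n-1$}

\begin{Prop}\label{marked}
There are a generic point $b\in\bP^n$ and a family of marked lines through $b$, defined over $K:=k_0(b)$, such that $\cS$ has pure dimension $n-1$ and
\begin{equation}\label{positivity}
\deg\big(\nu^*h^{n-2}\cdot\ev^*\theta\big)>0
\end{equation}
for an ample class $\theta$ on $\hA_b$.
\end{Prop}

\begin{proof}
Apply Proposition \ref{plane} to a generic flag $(b,\Pi)$. The resulting family is defined over a finitely generated extension of $k_0(b,\Pi)$. Planes through $b$ are lines in $P_b$. So the family spreads out, over $\overline K$, to a family of curves $\cC\to Q$ of marked lines. Here $Q$ dominates the Grassmannian of lines in $P_b$, each curve $\cC_t$ maps into the corresponding line $\Lambda_t\subset P_b$, and $\ev$ is non-constant on $\cC_t$.

The variety of pairs $(t,\ell_0)$ with $\ell_0\in\Lambda_t$ dominates the variety of pointed lines in $P_b$. For a general pair, $\cC_t$ is not contracted to $\ell_0$. Fix a general $\overline K$-point $\ell_0\in P_b$. We may then choose a subvariety $Q'\subset Q$ that is generically finite over the $\bP^{n-2}$ of lines through $\ell_0$, and whose general curve is not contracted to $\ell_0$.

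Let $\cS$ be a smooth projective model of $\cC|_{Q'}$ on which both $\nu$ and the map $\nu':\cS\to\bP^{n-2}$ are morphisms. The map $\nu'$ is $\nu$ followed by projection from $\ell_0$. Hence $\nu^*h-\nu'^*\cO(1)$ is effective. The classes $\nu^*h$, $\nu'^*\cO(1)$ and $\ev^*\theta$ are nef, so
\[
\deg\big(\nu^*h^{n-2}\cdot\ev^*\theta\big)\geq\deg\big(\nu'^*\cO(1)^{n-2}\cdot\ev^*\theta\big)>0 .
\]
The family is defined over a finite extension of $K$. We regard $\cS$ as a $K$-scheme, which replaces it by the disjoint union of its conjugates.
\end{proof}

The morphism $\nu$ may have fibers of positive dimension. The symplectic form restricts how $\ev$ can vary along them.

\begin{Lem}\label{special lines}
Consider a family of marked lines through $b$ that is parametrized by a connected curve $C$, with $\nu$ constant equal to $\ell$. Let $E\subset X_b$ be an abelian subvariety such that $u(E)$ lies in the subgroup generated by the differences of points of $\ev(C)$. Then $T_b\ell\subset\Lie(E)^\perp$.
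\end{Lem}

\begin{proof}
The trace $\sigma':=u_*\sigma$ extends to a holomorphic $2$-form on a smooth compactification of $\hA$. It vanishes on the fibers, so it induces a pairing $\Lie(\hA_b)\times T_b\bP^n\to\bC$. Under $du$, this pairing is $\deg u$ times the one induced by $\sigma$.

The form $s^*\sigma'$ extends to the ruled surface $C\times\ell$, so it is zero. Evaluating it along $C\times\{b\}$ shows that $T_b\ell$ annihilates all tangent vectors to $\ev(C)$. These vectors span the Lie algebra of the subgroup generated by the differences of points of $\ev(C)$.
\end{proof}

\section{Cycles supported over cones}\label{sec cones}

\subsection{An intersection formula}
Fix $b\in U$ and write $P:=P_b$. Let $\epsilon:\widetilde X\to X$ be the blow-up along $X_b$, which is the base change of the blow-up of $\bP^n$ at $b$. Let $r:\widetilde X\to P$ be the projection and $j:P\times X_b\hookrightarrow\widetilde X$ the exceptional divisor. The normal bundle of $j$ has class $-h$.

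\begin{Def}
The \textit{residue} of $z\in\CH^m(\widetilde X)$ is
\[
\res(z):=\pr_{2*}(h^{n-2}\cdot j^*z)\in\CH^{m-1}(X_b).
\]
It is the coefficient of $h$ in $j^*z\in\CH^*(X_b)[h]/(h^n)$.
\end{Def}

For example, $\epsilon_*r^*h=f$ and $\res(r^*h)=1$.

\begin{Lem}\label{cone}
Let $V_1,\dots,V_n\subsetneq P$ be closed subsets with empty intersection, and let $z_i\in\CH^*(\widetilde X)$ be supported on $r^{-1}(V_i)$. Then
\[
\prod_{i=1}^n\epsilon_*z_i=i_{b*}\prod_{i=1}^n\res(z_i).
\]
\end{Lem}

\begin{proof}
Put $w_i:=\epsilon_*z_i$. The classes $\epsilon^*w_i$ and $z_i$ agree off the exceptional divisor, so $\epsilon^*w_i=z_i+j_*\xi_i$ for some $\xi_i$. Restricting to the exceptional divisor gives
\[
\pr_2^*\,i_b^*w_i=j^*z_i-h\,\xi_i .
\]
The constant term of $j^*z_i$ is its restriction to $\{\ell\}\times X_b$ for any $\ell\in P$. Taking $\ell\notin V_i$ shows that it is zero. Hence $i_b^*w_i=0$ and $j^*z_i=h\,\xi_i$. In particular, $\res(z_i)$ is the constant term of $\xi_i$.

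The product of the $z_i$ vanishes, because their supports have empty intersection. The mixed terms in its expansion vanish, because $j^*\epsilon^*w_i=0$. Therefore
\[
0=\prod_i(\epsilon^*w_i-j_*\xi_i)=\epsilon^*\prod_iw_i-j_*\Big(h^{n-1}\prod_i\xi_i\Big).
\]
Now apply $\epsilon_*$.
\end{proof}

\subsection{The product formula}

\begin{Prop}\label{key}
Assume that $b_2(X)\geq 7$ or that $\pi$ is not isotrivial. There is a class $\Gamma\in\CH^2(X\times X)$ such that, for general $x\in X$ and $0\leq k\leq n$,
\begin{equation}\label{key formula}
(\Gamma_*[x]_1)^k\cdot f^{n-k}=i_{\pi(x)*}\big(\lambda(x)^k\big)\quad\text{in }\CH^{n+k}(X).
\end{equation}
\end{Prop}

\begin{proof}[Proof when $\pi$ is not isotrivial]
Take $b$, $K$ and $(\cS,\nu,s)$ from Proposition \ref{marked}.

\smallskip
\textit{Step 1: construction of $\Gamma$.} Put $Y:=\cD\times_{\bP^n}X=\cS\times_P\widetilde X$, with projection $\mu:Y\to\widetilde X$. The scheme $Y$ has pure dimension $2n$ and is smooth over $\cD_U$. Over $\cD_U$, pull back $\cP$ by $s$, and extend the result to a cycle $\Xi$ of codimension one on $Y$, defined over $K$. We have $\mu^{-1}(P\times X_b)=\cS\times X_b$, and $\Xi$ restricts to $c_1(\ev(t))$ on $\{t\}\times X_b$.

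For $a\in X_b$, let $\cP_a\in\CH^1(\hA_b)$ be the restriction of $\cP$, and set
\[
z_a:=\mu_*(\ev^*\cP_a\cap\Xi)\in\CH^2(\widetilde X).
\]
The map $a\mapsto z_a$ is additive. It is induced by a correspondence defined over $K$, given by the same formula with $(\id\times\ev)^*\cP$ in place of $\ev^*\cP_a$.

Over $K$, the variety $X_b$ is the generic fiber of $\pi$. Composing with $\epsilon_*$ and taking the closure therefore gives a class $\Gamma\in\CH^2(X\times X)$, defined over $k_0$, with $\Gamma_*[a]=\epsilon_*z_a$ for all $a\in X_b$. Since $\Gamma_*[Na]$ is linear in $N$, we also have $\Gamma_*[a]_1=\epsilon_*z_a$.

\smallskip
\textit{Step 2: the residue.} Let $C\subset\cS$ be the preimage of a general line in $P$. It is a smooth curve of class $\nu^*h^{n-2}$. By the projection formula, $\res(z_a)=c_1(\psi(a))$, where $\psi$ is the composition
\[
X_b=\Pic^0(\hA_b)\xrightarrow{\ \ev^*\ }\Pic^0(C)\xrightarrow{\ \ev_*\ }\hA_b .
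\]
Up to a universal sign, $\psi$ is a sum of symmetric semipositive homomorphisms, one for each component of $C$. By \eqref{positivity}, $\ev$ is non-constant on some component, so $\psi\neq0$.

The homomorphism $\psi$ depends only on the class of $C$, so it is defined over $K$. Its class in $H^2(X_b)$ is therefore monodromy invariant. By Proposition \ref{facts}(2), $\psi$ is a nonzero rational multiple of $\phi_H$. After rescaling $\Xi$ and $\Gamma$, we have
\begin{equation}\label{residue}
\res(z_a)=\lambda(a).
\end{equation}

\smallskip
\textit{Step 3: moving the supports.} By Lemma \ref{multiplicity one}, $X_b$ has finitely many simple abelian subvarieties $E_1,\dots,E_m$. They are pairwise non-isogenous, and $X_b$ is isogenous to their product. Let $d_\alpha:=\dim E_\alpha$, and let $W_\alpha\subset P$ be the linear space of lines tangent to $\Lie(E_\alpha)^\perp$. Since $T_b^*\bP^n=\bigoplus_\alpha\Lie(E_\alpha)$, we have
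\begin{equation}\label{independent}
\dim\bigcap_{\alpha\in J}W_\alpha=n-1-\sum_{\alpha\in J}d_\alpha
\end{equation}
for every $J\subset\{1,\dots,m\}$, where the empty set has dimension $-1$.

\textit{Claim.} Let $e\in E_\alpha$, and let $F\subset P\setminus W_\alpha$ be finite. Then $z_e$ is supported on $r^{-1}(V)$ for a proper closed subset $V\subset P$ that is disjoint from $F$.

We may assume that $F$ is nonempty. Let $\ev_\alpha$ be the composition of $\ev$ with the quotient map $\hA_b\to\Pic^0(E_\alpha)$. Suppose that $\ev_\alpha$ is non-constant on an irreducible curve in a fiber $\nu^{-1}(\ell)$. The abelian subvariety of $\hA_b$ generated by this curve then has a factor isogenous to $E_\alpha$, so it contains $u(E_\alpha)$. Lemma \ref{special lines}, applied to the normalization of the curve, gives $\ell\in W_\alpha$.

It follows that $\ev_\alpha(\nu^{-1}(F))$ is finite. The class $\cP_e$ is the pullback of a divisor $D$ on $\Pic^0(E_\alpha)$, and we can choose $D$ to avoid this finite set. Then $V:=\nu(\ev_\alpha^{-1}|D|)$ proves the claim.

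\smallskip
\textit{Step 4: the product.} Let $a\in X_b$, and write $a=\sum_\alpha e_\alpha$ with $e_\alpha\in E_\alpha$. By additivity, formula \eqref{key formula} for $x=a$ follows if
\begin{equation}\label{monomial}
f^{n-k}\prod_\alpha(\epsilon_*z_{e_\alpha})^{k_\alpha}=i_{b*}\prod_\alpha\lambda(e_\alpha)^{k_\alpha}
\end{equation}
whenever $\sum_\alpha k_\alpha=k$. If $k_\alpha>d_\alpha$ for some $\alpha$, both sides vanish by Lemma \ref{degree bound}. So assume $k_\alpha\leq d_\alpha$ for all $\alpha$.

Consider the $n$ classes consisting of $k_\alpha$ copies of each $z_{e_\alpha}$ and $n-k$ copies of $r^*h$. Partition $P$ into the locally closed sets
\[
W_J^\circ:=\bigcap_{\alpha\in J}W_\alpha\ \setminus\ \bigcup_{\alpha\notin J}W_\alpha .
\]
We choose supports $V_1,\dots,V_n$ for the $n$ classes one at a time. If the $i$th class is $z_{e_\alpha}$, the claim lets $V_i$ avoid a chosen point on each irreducible component of $W_J^\circ\cap V_1\cap\dots\cap V_{i-1}$, for every $J$ not containing $\alpha$. If it is $r^*h$, a general hyperplane does this for every $J$.

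For fixed $J$, at least $n-\sum_{\alpha\in J}d_\alpha$ of these choices lower the dimension of the intersection with $W_J^\circ$, as long as it is nonempty. By \eqref{independent}, the final intersection is empty. Hence $\bigcap_iV_i=\emptyset$, and Lemma \ref{cone} together with \eqref{residue} gives \eqref{monomial}.

We have proved \eqref{key formula} for every point of $X_b$, and in particular for a generic point of $X$. Both sides come from cycles on $X_U\times X$ defined over $k_0$, and field extensions are injective on Chow groups with rational coefficients. So the identity holds over $k_0(X)$, and thus for general $x$.
\end{proof}

\subsection{The isotrivial case}
We obtain this case by specialization. The next lemma follows the Mumford--Tate argument of van Geemen and Voisin \cite{vGV}. Let $T\subset H^2(X)$ be the transcendental Hodge structure.

\begin{Lem}\label{not isotrivial}
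If $\dim T\geq5$ and the Hodge group of $T$ is $\SO(T)$, then $\pi$ is not isotrivial.
\end{Lem}

\begin{proof}
Suppose that $\pi$ is isotrivial with fiber $A_0$. The monodromy group $G$ is finite and acts on $A_0$ by automorphisms. By Proposition \ref{facts}(2), $H^{1,0}(A_0)$ has only one invariant Hermitian form up to scale, so it is irreducible. The Hodge group of $A_0$ commutes with $G$, and hence has dimension at most $4$.

The Lie algebra of $\SO(T)$ is simple of dimension at least $10$. So the Hodge group of $T\oplus H^1(A_0)$ contains $\SO(T)\times1$. Every nonzero Hodge substructure of $T\otimes H^1(A_0)$ therefore has the form $T\otimes W$, and has a nonzero $(3,0)$-part.

On the other hand, there are a smooth projective variety $Z$, generically finite over $\bP^n$, and a dominant rational map $Z\times A_0\dashrightarrow X$ over $\bP^n$. Since $\sigma$ pairs vertical and horizontal vectors nontrivially, the induced map $T\to H^1(Z)\otimes H^1(A_0)$ is nonzero. It gives a nonzero morphism $T\otimes H^1(A_0)\to H^1(Z)(-1)$. The target has no $(3,0)$-part, which is a contradiction by semisimplicity.
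\end{proof}

\begin{proof}[Proof of Proposition \ref{key} when $b_2(X)\geq7$]
The fibration over $\bP^n$ deforms along every small deformation of $X$ that preserves $f$ \cite{Mat16}. A very general deformation preserving $f$ and $H$ has transcendental part $\langle f,H\rangle^\perp$, of dimension at least $5$, whose Hodge group is the full special orthogonal group. By Lemma \ref{not isotrivial}, it is not isotrivial.

These deformations embed in a product $\bP^N\times\bP^n$. Choosing a curve in the Hilbert scheme, we get a family $\cX\to B$ of polarized Lagrangian fibrations over a smooth curve, with special fiber $X$ and non-isotrivial geometric generic fiber. After a finite base change, the first case provides a class $\Gamma$ on the generic fiber for which \eqref{key formula} holds over the field $\bC(\cX)$.

The local ring of $\cX$ along $X$ is a discrete valuation ring with residue field $\bC(X)$. Specialization over this ring preserves products and proper pushforwards \cite[\S20.3]{Fulton}, and $\lambda$ and $\varpi_1$ are defined in the family. Hence \eqref{key formula} holds over $\bC(X)$ for the specialization of $\Gamma$.
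\end{proof}

\section{The birational motive and the decomposition of the diagonal}\label{sec main}

In this section, $\pi:X\to\bP^n$ satisfies the assumption of Proposition \ref{key}, except in Corollary \ref{known}. Multiplying \eqref{key formula} by $H^{n-k}$ and using \eqref{components}, we obtain
\begin{equation}\label{component formula}
[x]_k=\frac1d\binom nk(\Gamma_*[x]_1)^k\,(fH)^{n-k}\quad\text{in }\CH_0(X)
\end{equation}
for general $x$.

\subsection{Proofs of the main theorems}

\begin{Th}\label{power}
There is a class $L\in\CH^2(X\times X)$ such that $d\,\Delta_X-L^n$ is supported on $D\times X$ for a divisor $D\subset X$. For every $x\in X$ we have $d\,[x]=(L_x)^n$. Two points $x,y$ are rationally equivalent if and only if $L_x=L_y$.
\end{Th}

\begin{proof}
Represent $\varpi_1$ by a cycle on $X\times X$, and put
\[
L:=\Gamma\circ\varpi_1+\pr_2^*(fH).
\]
Summing \eqref{component formula} over $k$ gives $d\,[x]=(L_x)^n$ for general $x$. By \cite{BS}, this gives the first assertion. A cycle supported on $D\times X$ acts as zero on $\CH_0(X)$, so the formula holds for every $x$. The last assertion follows, since $L_x=L_*[x]$.
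\end{proof}

\begin{Th}\label{main}
The decomposition of Definition \ref{projectors} satisfies Conjecture \ref{conj}. The motive $\ft$ is a direct summand of $\hb(S)$ for a smooth surface $S\subset X$.
\end{Th}

\begin{proof}
Let $\rho_k:\hb(X)\to\Sym^k\ft\subset\ft^{\otimes k}$ be the small diagonal $X\to X^k$ followed by $\varpi_1^{\otimes k}$. For $x\in X_U$,
\[
\rho_k[x]=[x]_1\times\dots\times[x]_1 .
\]
Replacing $x$ by $Nx$ and comparing powers of $N$ gives $\rho_k=\rho_k\varpi_k$ for $k\leq n$, and $\rho_k=0$ for $k>n$. So $\sum_k\rho_k$ is a graded morphism of coalgebras from $\hb(X)$ to $\Sym^{\leq n}\ft$. We show that $\rho_k:\hb_{2k}(X)\to\Sym^k\ft$ is invertible for $1\leq k\leq n$.

Let $\Phi_k$ be the correspondence from $X^k$ to $X$ given by
\[
\Phi_k(x_1,\dots,x_k):=\frac1d\binom nk\,\Gamma_*[x_1]\cdots\Gamma_*[x_k]\cdot(fH)^{n-k}.
\]
By \eqref{component formula}, $\Phi_k\rho_k=\varpi_k$. Hence $\rho_k\Phi_k$ is the identity on $\rho_k\CH_0(X)$. By Remark \ref{conventions}, it remains to prove that this subgroup is all of $\CH_0(\Sym^k\ft)$.

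The group $\CH_0(\Sym^k\ft)$ is spanned by the symmetrizations of the classes $[x_1]_1\times\dots\times[x_k]_1$, for general points $x_i\in X$. By the case $k=1$ of \eqref{component formula}, we can write $[x_i]_1=Z_i\cdot f^{n-1}$ with $Z_i\in\CH_{n-1}(X)$. Let $\Lambda\subset(\bP^n)^k$ be the small diagonal of a linear subspace $\bP^k\subset\bP^n$. Its class is
\[
[\Lambda]=\sum_{m_1+\dots+m_k=k}[\bP^{m_1}\times\dots\times\bP^{m_k}].
\]
We have $Z_i\cdot f^n=0$ for dimension reasons. So only the term with all $m_i=1$ contributes to the following product:
\[
(Z_1\times\dots\times Z_k)\cdot(\pi^k)^*[\Lambda]=[x_1]_1\times\dots\times[x_k]_1 .
\]
The left side is supported on the $k$-fold fiber product of $X$ over $\bP^n$. This fiber product is flat over $\bP^n$, so its part over $U$ is dense. The right side is therefore a linear combination of points $(a_1,\dots,a_k)$ whose coordinates lie in a common smooth fiber.

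Now apply $\varpi_1^{\otimes k}$ and symmetrize. Since $a\mapsto[a]_1$ is additive on a fiber, the polarization identity writes the symmetrization of $[a_1]_1\times\dots\times[a_k]_1$ as a linear combination of classes $[a]_1\times\dots\times[a]_1=\rho_k[a]$. This proves surjectivity, so $\rho_k$ is an isomorphism.

Let $S$ be a smooth complete intersection surface whose class is a multiple of $(fH)^{n-1}$. The case $k=1$ of \eqref{component formula} shows that $\varpi_1$ factors through $\hb(S)$. So $\ft$ is a direct summand of $\hb(S)$.

Finally, $\ft$ carries no holomorphic forms of degree greater than $2$, because $S$ is a surface. It carries none of degree $0$ or $1$, because $\deg[x]_1=0$ and $H^1(X)=0$. Thus $\hb_{2k}(X)\cong\Sym^k\ft$ carries only $2k$-forms, and hence carries all of them.
\end{proof}

\begin{Cor}\label{known}
Conjecture \ref{conj} holds for every projective IHSM $X$ of $K3^{[n]}$, Kummer, $OG6$ or $OG10$ type that has a nonzero isotropic divisor class. In particular, it holds in these types when the Picard number is at least five.
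\end{Cor}

\begin{proof}
After a change of sign and reflections in prime exceptional divisors, the class lies in the closure of the movable cone. It then defines a Lagrangian fibration over $\bP^n$ on an IHSM birational to $X$, by \cite{Mat17} for the first two types and by \cite{MR, MO} for the others. All four types have $b_2\geq7$, and the conjecture is birationally invariant. So Theorem \ref{main} applies. The last assertion follows from Meyer's theorem.
\end{proof}

\subsection{Consequences in cohomology}
Let $N^1H^*(X)$ be the space of classes supported on a divisor.

\begin{Cor}\label{cohomology}
Let $\pi:X\to\bP^n$ be as in Theorem \ref{intro main}.
\begin{enumerate}
\item $H^*(X)$ is the sum of $N^1H^*(X)$ and the subalgebra generated by $T$.
\item The LSC holds for $X$ in degrees $2$ and $3$.
\item If the field of Hodge endomorphisms of $T$ is $\bQ$ or imaginary quadratic, then every Hodge class in $H^4(X)$ is algebraic.
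\end{enumerate}
\end{Cor}

\begin{proof}
Since $H^1(X)=0$, we can write
\[
[L]=1\otimes\omega+\tau+\eta+\omega'\otimes1,
\]
with $\tau\in T\otimes T$, $\eta\in\NS(X)_\bQ^{\otimes2}$, and $\omega,\omega'$ algebraic. In particular, $\tau$ is algebraic. Enlarge the divisor $D$ of Theorem \ref{power} so that $\omega'$ and $\NS(X)$ vanish on $X\setminus D$. For every $\alpha\in H^*(X)$, we then have
\begin{equation}\label{action}
d\,\alpha=\pr_{1*}\big((1\otimes\omega+\tau)^n\cdot\pr_2^*\alpha\big)\quad\text{on }X\setminus D .
\end{equation}
This proves (1).

The space $T$ injects into $H^2(X\setminus D)$. Taking $\alpha\in T$ in \eqref{action} shows that $\frac nd\tau$ is inverse to the symmetric form $\int_X\alpha\beta\,\omega^{n-1}$ on $T$. So $\tau$ is symmetric and nondegenerate. Adding a nondegenerate element of $\NS(X)_\bQ^{\otimes2}$ gives an algebraic isomorphism $H^{4n-2}(X)\to H^2(X)$.

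By (1), there are a smooth projective curve $C$ and an algebraic surjection $g:H^1(C)\to H^3(X)$. The intersection form of $C$ is nondegenerate on every Hodge substructure. So $g\circ{}^tg:H^{4n-3}(X)\to H^3(X)$ is an isomorphism. The Cayley--Hamilton theorem now gives (2).

By (1) and semisimplicity, a Hodge class in $H^4(X)$ is the sum of the image of a Hodge class in $\Sym^2T$ and the Gysin image of a Hodge class of degree two. The latter is algebraic. Under the assumption of (3), the Hodge classes in $\Sym^2T$ are the multiples of $\tau$, whose image $\Delta_X^*\tau$ is algebraic.
\end{proof}

\section{Remarks on further progress on zero-cycles on IHSMs}\label{sec remarks}

Theorem \ref{main} does not settle Conjecture \ref{conj} in general. A very general polarized IHSM has Picard number one and no Lagrangian fibration. We do not know how to deform the rational equivalences of Lemma \ref{cone} to such a variety. The theorem also reduces the study of $\CH_0(X)$ to the symmetric powers of the surface motive $\ft$, but it does not prove Bloch's conjecture or finite-dimensionality for $\ft$.

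\begin{Rem}
Isotrivial fibrations with $b_2\leq6$ are not covered. Non-isotriviality enters only through Lemma \ref{multiplicity one}, which is needed in Step 3 of the proof of Proposition \ref{key}. The assumption that the base is $\bP^n$ is used throughout.
\end{Rem}

\end{document}
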